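\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\vac}{\mathbf 1}
\newcommand{\hf}{\tfrac12}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Irreducibility at the critical level]{A differential equation and
irreducibility of $A_1^{(1)}$--modules at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Lie algebras, Weyl algebra, Wakimoto modules, lattice
vertex algebras, critical level}

\begin{abstract}
We give a short proof of Adamovi\'c's irreducibility theorem for the
critical level $A_1^{(1)}$--modules attached to a Laurent series
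$\chi(z)$. Modulo a submodule, the Wakimoto formula for $f(z)$ becomes a
first order linear differential equation, and the theorem is read off
from its lowest coefficient. The same argument covers the Wakimoto
modules and the modules realized on the vertex algebra $\Pi(0)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\hg=\widehat{sl_2}$. Every Laurent series $\chi(z)$ determines a
$\hg$--module $W_{-\chi}$ of level $-2$ on the Fock space $W$ of the Weyl
algebra (cf. \cite{W}, \cite{F}). For generic $\chi(z)=\chi_0/z$, the
irreducibility of this Wakimoto module gives the Kac--Kazhdan character
formula (cf. \cite{F}). D.~Adamovi\'c proved irreducibility for a much
larger set of series. He also treated a second family of modules
$\cL_0(F(\tfrac{\lambda}{z},\chi))$, which are realized on a lattice type
vertex algebra $\Pi(0)$ and include quotients of relaxed Verma modules.
The definitions are recalled in Sections \ref{weyl}, \ref{mappings} and
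\ref{lattice}.

\begin{theorem}[{\cite[Theorems 7.1 and 9.1]{A1}}]\label{main}
Let $\chi(z)=\sum_{n\le p}\chi_nz^{-n-1}$, where $p\ge0$ and
$\chi_p\ne0$.
\begin{enumerate}
\item If $p\ge1$, or if $p=0$ and $\chi_0\in\{1\}\cup(\C\setminus\Z)$,
then the $\hg$--module $W_{-\chi}$ is irreducible.
\item If $p\ge1$, or if $p=0$ and $\chi_0\notin\Z$, then the
$\hg$--module $\cL_0(F(\tfrac{\lambda}{z},\chi))$ is irreducible for
every $\lambda\in\C\setminus\Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{A1} passes through a vertex superalgebra $\cV$. One
proves that certain fermionic $\cV$--modules are irreducible, and finds
generators for the charge zero part of the tensor product of $\cV$ with
a lattice vertex superalgebra. A result of Dong and Mason then shows that
certain mappings $\cL_s$ preserve irreducibility, and a second generation
theorem identifies the Wakimoto modules among their values. The later
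classification of irreducible Wakimoto modules \cite{A2}, which also
settles the other integer values of $\chi_0$, relies on this proof. For
$p\ge1$ there is a related result of Futorny, Guo, Xue and Zhao
\cite{FGXZ}. They prove the irreducibility of certain quotients of induced
modules by an analysis of PBW monomials, and these quotients are
identified with Wakimoto modules in \cite{AP}.

In this paper we work directly with the Weyl fields $a(z)$, $a^*(z)$. A
$\hg$--submodule $N$ is automatically stable under $a(z)$ and under
$J(z)=\no{a^*(z)a(z)}$, so only stability under $a^*(z)$ is in question.
If $v\in N$ is a counterexample of least degree and $J(0)v=qv$, then the
class $u(z)$ of $a^*(z)v$ modulo $N$ satisfies
$$
\Big(\partial_z+\chi(z)+\frac qz+\mbox{a power series in }z\Big)u(z)=0 .
$$
Such an equation has no nonzero Laurent series solution if $p\ge1$ or if
$q+\chi_0\notin\Z$. In the remaining case $\chi_0=1$ it prescribes the
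order of $u(z)$, and this turns out to be enough.

Sections \ref{weyl} and \ref{wakimoto} contain the whole proof of
Theorem \ref{main}(1). It uses no superalgebra, lattice, induced module
or character formula. We do not know an earlier source for this argument.
The closest one is the proof of cyclicity in \cite[Theorem 5.1]{AP}, at
non-critical level. It is an induction on degree in which, for $p\ge 1$,
the operator $f(p-m)$ produces $a^*(-m)$ up to lower terms.

Theorem \ref{main}(2) follows from the same argument once its modules are
written as modules for the Weyl algebra. We do this in Sections
\ref{mappings} and \ref{lattice}. On the way we recover the general
theorem on the mappings $\cL_s$ \cite[Theorem 6.2]{A1} and the realization
of $W_{-\chi}$ from \cite[Theorem 7.1(1)]{A1}. The tools of these two
sections are known. They are the bosonization of \cite{FMS}, in the form
used in \cite{A1}, and the Lepowsky--Wilson method of splitting off a
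Heisenberg Fock space \cite{LW} (cf. \cite{AJM}, \cite{CDS} for the
critical level). Standard facts on vertex algebras and operator product
expansions can be found in \cite{K}.

\section{Weyl vertex algebra and the Wakimoto modules}\label{weyl}

The Weyl algebra has generators $a(n)$, $a^*(n)$ $(n\in\Z)$ and relations
$$
[a(n),a^*(m)]=\delta_{n+m,0},\qquad [a(n),a(m)]=[a^*(n),a^*(m)]=0 .
$$
It acts irreducibly on $W=\C[x_0,x_1,\dots;y_1,y_2,\dots]$ by
$$
a^*(-n)=x_n,\quad a(n)=\partial_{x_n}\quad(n\ge0),\qquad
a(-n)=y_n,\quad a^*(n)=-\partial_{y_n}\quad(n\ge1).
$$
The fields $a(z)=\sum a(n)z^{-n-1}$ and $a^*(z)=\sum a^*(n)z^{-n}$ make
$W$ a vertex algebra with vacuum $\vac=1$. A $W$--module is a module for
the Weyl algebra in which each vector is killed by $a(n)$ and $a^*(n)$ for
$n\gg0$. Put
$$
J(z)=\no{a^*(z)a(z)}=\sum_{k\in\Z}J(k)z^{-k-1},\qquad
J_+(z)=\sum_{k<0}J(k)z^{-k-1}.
$$
Then $[J(k),a^*(n)]=a^*(n+k)$ and $[J(0),J(k)]=0$.

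Let $M$ be a $W$--module and $\chi(z)=\sum\chi_nz^{-n-1}\in\C((z))$. We
write $M_{-\chi}$ for the $\hg$--module of level $-2$ defined on $M$ by
Wakimoto's formulas (cf. \cite{W}, \cite{F})
\begin{equation}\label{wak}
\begin{aligned}
e(z)&=a(z),\qquad h(z)=-2J(z)-\chi(z),\\
f(z)&=-\no{a^*(z)^2a(z)}-2\partial_za^*(z)-\chi(z)a^*(z).
\end{aligned}
\end{equation}
Since $J(-1)a^*(0)\vac=a^*(0)^2a(-1)\vac+a^*(-1)\vac$, we have
$\no{Ja^*}=\no{(a^*)^2a}+\partial a^*$. The last formula therefore reads
\begin{equation}\label{f-field}
-f(z)=\partial_za^*(z)+\no{J(z)a^*(z)}+\chi(z)a^*(z).
\end{equation}
By the definition of the normally ordered product, this means that
\begin{equation}\label{f-vector}
-f(z)v=\big(\partial_z+\chi(z)+J_+(z)\big)a^*(z)v
+\sum_{k\ge0}z^{-k-1}a^*(z)J(k)v\qquad(v\in M).
\end{equation}

We call $M$ \emph{$J$--graded} if $J(0)$ is diagonalizable and there is a
vector space grading $M=\bigoplus_{d\in\Z_{\ge0}}M(d)$ with
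$J(k)M(d)\subset M(d-k)$ for $k>0$. The \emph{degree} of a nonzero vector
is the degree of its highest nonzero component.

On $W$ we have, for $k\ge0$,
\begin{equation}\label{J-explicit}
J(k)=\sum_{i\ge0}x_i\partial_{x_{i+k}}-\sum_{i\ge1}y_i\partial_{y_{i+k}}
-\sum_{i=0}^{k-1}\partial_{x_i}\partial_{y_{k-i}}.
\end{equation}
Thus $W$ is $J$--graded, with $\deg x_n=\deg y_n=n$. The eigenvalue of
$J(0)$ on a monomial is the number of its factors $x_i$ minus the number
of its factors $y_i$. The operators (\ref{J-explicit}) preserve the
subrings $\C[x]=\C[x_0,x_1,\dots]$ and $\C[y]=\C[y_1,y_2,\dots]$.

\section{Irreducibility of the Wakimoto modules}\label{wakimoto}

In this section $M$ is a $J$--graded $W$--module and $N$ is a
$\hg$--submodule of $M_{-\chi}$. By (\ref{wak}), $N$ is stable under all
$a(n)$ and all $J(n)$.

\begin{lemma}\label{key}
Let $P\subset N$ be a subspace stable under $J(k)$ for all $k\ge0$, and
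suppose that $a^*(m)P\not\subset N$ for some $m$. Then $\chi(z)$ has at
most a simple pole, and there are $v\in P$ and $q\in\C$ such that
\begin{equation}\label{indicial}
J(0)v=qv,\qquad \max\{n\in\Z\mid a^*(n)v\notin N\}=q+\chi_0 .
\end{equation}
\end{lemma}

\begin{proof}
The space $P$ is spanned by eigenvectors of $J(0)$. Choose an eigenvector
$v\in P$ of least degree for which the image $u(z)$ of $a^*(z)v$ in
$(M/N)((z))$ is nonzero, and let $q$ be its eigenvalue. For $k>0$ the
vector $J(k)v\in P$ is zero or an eigenvector of smaller degree, so
$a^*(z)J(k)v\in N((z))$. Also $f(z)v\in N((z))$. Reducing
(\ref{f-vector}) modulo $N$ gives
\begin{equation}\label{ode}
\Big(\partial_z+\chi(z)+\frac qz+J_+(z)\Big)u(z)=0 .
\end{equation}
Let $u_0z^{-n}$, $u_0\ne0$, be the lowest term of $u(z)$, and recall that
$J_+(z)$ contains no negative power of $z$. If $\chi(z)$ had a pole of
order $p+1\ge2$, the coefficient of $z^{-n-p-1}$ in (\ref{ode}) would be
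$\chi_pu_0\ne0$. So the pole is at most simple. The coefficient of
$z^{-n-1}$ is then $(-n+\chi_0+q)u_0$, whence $n=q+\chi_0$.
\end{proof}

Taking $P=N$ we obtain the following criterion.

\begin{theorem}\label{criterion}
Let $M$ be a $J$--graded $W$--module. Suppose that $\chi(z)$ has a pole of
order at least two, or that $q+\chi_0\notin\Z$ for every eigenvalue $q$ of
$J(0)$. Then every $\hg$--submodule of $M_{-\chi}$ is a $W$--submodule. In
particular, if $M$ is irreducible then so is $M_{-\chi}$. \qed
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
The eigenvalues of $J(0)$ on $W$ are integers, so Theorem \ref{criterion}
applies unless $p=0$ and $\chi_0=1$. Consider that case, and let $N\ne0$
be a submodule of $W_{-\chi}$.

We first show that $\vac\in N$. Since $N$ is stable under all
$\partial_{x_n}$, we have $N\cap\C[y]\ne0$. Choose in this space a
$J(0)$--eigenvector $v\neq 0$ of least degree, with eigenvalue $q$. By
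minimality, $J(k)v=0$ for $k>0$. Suppose that $v$ is not constant. Then
$q\le-1$, and $a^*(m)v=-\partial_{y_m}v\ne0$ for some $m\ge1$. Again by
minimality, $a^*(m)v\notin N$. Lemma \ref{key} with $P=\C v$ gives
$m\le q+1\le0$, a contradiction.

Now take $P=N\cap\C[x]$. An eigenvector $v\in P$ has eigenvalue $q\ge0$,
so $a^*(q+1)v=-\partial_{y_{q+1}}v=0$ and (\ref{indicial}) cannot hold. By
Lemma \ref{key}, $P$ is stable under multiplication by every $x_n$. As
$\vac\in P$, we get $\C[x]\subset N$. Since $N$ is stable under
multiplication by every $y_n$, it follows that $N=W$.
\end{proof}

\section{The mappings $\cL_s$}\label{mappings}

We now recall the construction from \cite{A1} in which the second family
is defined. Let $F$ be the Fock space of the fermions
$\Psi^\pm(z)=\sum_{n\in\Z}\Psi^\pm(n+\hf)z^{-n-1}$, whose only nonzero
anticommutators are $\{\Psi^+(r),\Psi^-(-r)\}=1$. It is the exterior
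algebra on the $\Psi^\pm(r)$, $r<0$, and we grade it by giving
$\Psi^\pm(r)$ charge $\pm1$. Adjoin two central even fields
$\gamma^\pm(z)$. The vertex superalgebra $\cV$ is generated by
$$
G^\pm=(\partial+\gamma^\pm)\Psi^\pm,\qquad T=\hf(\gamma^+-\gamma^-),\qquad
S=\tfrac14(2\gamma^+\gamma^-+\partial\gamma^++\partial\gamma^-).
$$
A $\cV$--module $U=\bigoplus_{i\in\Z}U^i$ is \emph{graded} if the modes of
$G^\pm$ send $U^i$ to $U^{i\pm1}$ and those of $S$ and $T$ preserve $U^i$.

Let $F_{-1}=\bigoplus_{m\in\Z}F_{-1}^m$, with
$F_{-1}^m=\C[\beta(-1),\beta(-2),\dots]e^{m\beta}$, be the vertex
superalgebra of the lattice $\Z\beta$, $\langle\beta,\beta\rangle=-1$.
Here $[\beta(k),\beta(l)]=-k\delta_{k+l,0}$, and $\beta(0)=-m$ on
$F_{-1}^m$. Put $\beta(z)=\sum\beta(k)z^{-k-1}$. The vertex operators
$$
X^\pm(z)=e^{\pm\beta}z^{\pm\beta(0)}
\exp\Big(\pm\sum_{k>0}\frac{\beta(-k)}{k}z^k\Big)
\exp\Big(\mp\sum_{k>0}\frac{\beta(k)}{k}z^{-k}\Big)
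$$
satisfy
\begin{equation}\label{XX}
\partial X^\pm=\pm\no{\beta X^\pm},\qquad
X^+(z)X^-(w)=(z-w)+(z-w)^2\beta(w)+O((z-w)^3),
\end{equation}
and $X^\pm(z)X^\pm(w)$ has a simple pole at $z=w$.

For a $\Z$--graded space $U$ and $s\in\Z$, set
$$
\cL_s(U)=\bigoplus_{i\in\Z}U^i\otimes F_{-1}^{i-s},\qquad
\mbox{so that}\quad U\otimes F_{-1}=\bigoplus_{s\in\Z}\cL_s(U).
$$
If $U$ is a graded $\cV$--module, then $\hg$ acts on $\cL_s(U)$ at level
$-2$ by
\begin{equation}\label{ks}
e(z)=G^+(z)\otimes X^+(z),\quad h(z)=2T(z)-2\beta(z),\quad
f(z)=G^-(z)\otimes X^-(z).
\end{equation}
Tensor products of operators carry no additional sign, in agreement with
the explicit formulas of \cite[Section 9]{A1}. To check the relations,
multiply
$$
G^+(z)G^-(w)=-2(z-w)^{-3}+2T(w)(z-w)^{-2}+O((z-w)^{-1})
$$
by (\ref{XX}). This gives $e(z)f(w)\sim-2(z-w)^{-2}+h(w)(z-w)^{-1}$. The
products $e(z)e(w)$ and $f(z)f(w)$ are regular because $G^\pm(z)G^\pm(w)$
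vanishes at $z=w$. The brackets with $h$ follow from those of $\beta$.

\begin{lemma}\label{heis}
Let $U\ne0$ be a $\Z$--graded space with fields $A^\pm(z)$ whose modes
send $U^i$ to $U^{i\pm1}$. Suppose that the only graded subspaces stable
under these modes are $0$ and $U$. Then $\cL_s(U)$ is irreducible under
the modes of $\beta(z)$ and $A^\pm(z)\otimes X^\pm(z)$.
\end{lemma}

\begin{proof}
Let $N$ be an invariant subspace. The operator $\beta(0)$ separates the
summands of $\cL_s(U)$. On each $F^m_{-1}$ the other $\beta(k)$ are, up to
nonzero scalars, the multiplications by the variables and the partial
derivatives. Hence $N=\cL_s(U')$ for a graded subspace $U'\subset U$.

Let $\varepsilon:F_{-1}\to\C$ be the linear map given by setting
$\beta(-k)=0$ and $e^{m\beta}=1$. Then $(1\otimes\varepsilon)N=U'$. For
$u\in U'\cap U^i$ and $m=i-s$ we have $u\otimes e^{m\beta}\in N$ and
$$
(1\otimes\varepsilon)\big(A^\pm(z)u\otimes X^\pm(z)e^{m\beta}\big)
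=z^{\mp m}A^\pm(z)u .
$$
So $U'$ is stable under the modes of $A^\pm(z)$, and $U'=0$ or $U'=U$.
\end{proof}

The next result is \cite[Theorem 6.2]{A1}. We do not need it for Theorem
\ref{main}, but it follows at once.

\begin{theorem}\label{functor}
If $U$ is an irreducible graded $\cV$--module, then $\cL_s(U)$ is an
irreducible $\hg$--module for all $s\in\Z$.
\end{theorem}

\begin{proof}
Since $U$ is cyclic, its dimension over $\C$ is at most countable, so
Schur's lemma holds for it. The central modes of $S$ and $T$ therefore act
by scalars. Consequently $U$ is irreducible under the modes of $G^\pm$,
and every $\hg$--submodule of $\cL_s(U)$ is stable under the modes of
$\beta(z)=T(z)-\hf h(z)$. Apply Lemma \ref{heis} with $A^\pm=G^\pm$.
\end{proof}

\section{Irreducible modules on the vertex algebra $\Pi(0)$}\label{lattice}

Let $F(\tfrac\lambda z,\chi)$ be the graded $\cV$--module obtained from
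$F$ by setting $\gamma^+(z)=\lambda/z$ and $\gamma^-(z)=\chi(z)$. On it
\begin{equation}\label{Gplus}
G^+(z)=\sum_{i\in\Z}(\lambda-i)\Psi^+(i-\hf)z^{-i-1}.
\end{equation}
The underlying space of $\cL_0(F(\tfrac\lambda z,\chi))$ is
$\Pi(0)=\cL_0(F)$. For $\lambda=0$, the monomials not containing
$\Psi^+(-\hf)$ span a submodule $\widetilde F_\chi$, which is also stable
under the modes of $\Psi^-(z)$.

\begin{proposition}\label{dictionary}
Let $U=F(\tfrac\lambda z,\chi)$ with $\lambda\notin\Z$, or let
$U=\widetilde F_\chi$ and $\lambda=0$. The fields
$$
a(z)=G^+(z)\otimes X^+(z),\qquad a^*(z)=-\Psi^-(z)\otimes X^-(z)
$$
make $M=\cL_s(U)$ an irreducible $J$--graded $W$--module, on which $J(0)$
has eigenvalues in $-\lambda+\Z$. The $\hg$--module defined by (\ref{ks})
is $M_{-(\chi+\lambda/z)}$.
\end{proposition}

\begin{proof}
We have $G^+(z)\Psi^-(w)=-(z-w)^{-2}+\frac\lambda w(z-w)^{-1}+O(1)$, so
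(\ref{XX}) gives
$$
a(z)a^*(w)=\frac1{z-w}+\beta(w)-\frac\lambda w+O(z-w).
$$
The products $a(z)a(w)$ and $a^*(z)a^*(w)$ are regular for the same reason
as $e(z)e(w)$. Thus $M$ is a $W$--module and $J(z)=\beta(z)-\lambda/z$. In
particular $J(0)$ is diagonalizable with eigenvalues in $-\lambda+\Z$.
Giving degree $k$ to $\beta(-k)$, and degree $0$ to $U$ and to each
$e^{m\beta}$, makes $M$ a $J$--graded module.

By (\ref{Gplus}), the modes of $G^+$ and $\Psi^-$ include nonzero
multiples of the multiplication by, and the derivative with respect to,
every generator of the exterior algebra $U$. They therefore act
irreducibly on $U$. A $W$--submodule of $M$ is stable under the modes of
$\beta(z)=J(z)+\lambda/z$, so $M$ is irreducible by Lemma \ref{heis}.

Finally, (\ref{XX}) gives
$\partial a^*=-\partial\Psi^-\otimes X^--\no{\beta a^*}$. Hence the fields
(\ref{ks}) are $e=a$ and
\begin{align*}
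h&=\tfrac\lambda z-\chi-2\beta=-2J-(\chi+\tfrac\lambda z),\\
-f&=\partial a^*+\no{\beta a^*}+\chi a^*
=\partial a^*+\no{Ja^*}+(\chi+\tfrac\lambda z)a^* .
\end{align*}
These are (\ref{wak}) and (\ref{f-field}) for the series $\chi+\lambda/z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $M=\cL_s(F(\tfrac\lambda z,\chi))$, for any $s\in\Z$, in Proposition
\ref{dictionary}. If $p\ge1$, then $\chi+\lambda/z$ has a pole of order at
least two. If $p=0$, then $q+(\chi_0+\lambda)\in\chi_0+\Z$ is not an
integer for any eigenvalue $q$ of $J(0)$. In both cases
$M_{-(\chi+\lambda/z)}$ is irreducible by Theorem \ref{criterion}.
\end{proof}

\begin{remark}
The vector $1\otimes e^{0}\in\cL_0(\widetilde F_\chi)$ is killed by $a(n)$
and $a^*(n+1)$ for $n\ge0$. It therefore defines a nonzero homomorphism
$W\to\cL_0(\widetilde F_\chi)$ between irreducible $W$--modules. By
Proposition \ref{dictionary}, $\cL_0(\widetilde F_\chi)\cong W_{-\chi}$
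for every $\chi\in\C((z))$, which is \cite[Theorem 7.1(1)]{A1}.
\end{remark}

\end{document}
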